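\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{obs}[Thm]{Observation}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\lomegaone}{\ensuremath{L_{\omega_1,\omega}}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\dn}{{\downarrow}}

\title{Joint Embedding and Maximal Models from Disjoint Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baldwin, Koerwien and Souldatos on
Abstract Elementary Classes. Disjoint unions of linear orders take the place
of their colored bipartite graphs, and the result comes out in a stronger form.

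\textbf{Main Theorem} (Theorem~\ref{main}). Let
$\langle\lambda_i:i\le\alpha\rangle$, with $\alpha<\omega_1$, list
characterizable cardinals in strictly increasing order. Then some universal
$\lomegaone$-sentence defines, under substructure, a pure AEC in which
\begin{enumerate}
\item JEP$(\le\lambda_0)$ holds, JEP fails in each cardinal above $\lambda_0$,
and AP fails in each infinite cardinal;
\item maximal models occur only in the cardinals $\lambda_i^+$, and in
$\lambda_i^+$ there are $2^{\lambda_i^+}$ of them up to isomorphism;
\item there are models of every infinite size.
\end{enumerate}

The original theorem assumes JEP$(<\lambda_0)$ for the characterizing
sentences. We do not need this assumption. When it holds, there is also a class
whose first failure of JEP is at $\lambda_0$ itself
(Proposition~\ref{boundary}).
\end{abstract}

\maketitle

This paper concerns the cardinals in which an Abstract Elementary Class (AEC)
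with arbitrarily large models can have maximal models. Baldwin, Koerwien and
Souldatos \cite{BKS} showed that these can be the successors of a prescribed
countable sequence of characterizable cardinals $\lambda_i$, while the joint
embedding property (JEP) holds below $\lambda_0$. We obtain their theorem from
disjoint unions of labelled chains that obey two rules. In a chain labelled
$i$, each point has at most $\lambda_i$ predecessors. If there is more than one
chain, each chain has at most $\lambda_0$ points. Small models can then be
placed side by side, which gives joint embedding. A large chain must stand
alone, and one labelled $i$ can be lengthened until it has $\lambda_i^+$ points.

Section~\ref{prelim} fixes the terminology. Section~\ref{bound} shows how a
universal sentence bounds the size of a set, and Section~\ref{construction}
contains the construction. First we compare the argument with earlier work.

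The proof in \cite{BKS} studies edge colorings of complete bipartite graphs
with no monochromatic $K_{2,2}$. A partition argument shows that a large side
bounds the other side. Transfinite constructions give maximal colorings, a
two-step coding by forbidden paths gives $2^{\lambda^+}$ of them, and several
graphs are interlocked to treat several cardinals. We keep from \cite{BKS} the
idea that one large part of a model can block growth elsewhere, but we use none
of its lemmas. Here the blocking is written directly into an axiom, all the
cardinals are treated at once, and the maximal models that we count are well
ordered, so that no coding is needed to tell them apart.

The first of our two rules is the classical way to pass from a
characterization of $\lambda$ to one of $\lambda^+$. Baldwin and Souldatos
\cite[Section~1]{BS} obtained maximal models from it by attaching a maximal
model to each initial segment of a linear order. That device, which we use in
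Lemma~\ref{many}, is the closest precedent for our construction. Their
sentences are complete, but do not have arbitrarily large models. The reduction
to universal sentences in Section~\ref{bound} is the standard Skolemization of
infinitary logic; see \cite{Chang,Keisler}. What we add is the second rule,
enforced by a separate witness for each pair of incomparable points. Joining
two models then never requires an old witness to be extended. This is why no
hypothesis on the characterizing sentences is needed.

In \cite{BKS} the theorem yields $\beth_{\omega_1}$ as a lower bound on the
Hanf numbers for JEP and for maximality. Both bounds have since been raised to
the first measurable cardinal by other examples, due to Boney and Souldatos
\cite{BoS} and to Baldwin and Shelah \cite{BSh} respectively. Baldwin and Boney
\cite{BB} showed that a strongly compact cardinal is an upper bound for JEP.

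\section{Embedding Properties and Purity}\label{prelim}

See \cite{Baldwin} for the axioms of an AEC. Extensions and embeddings of
members of an AEC are always strong, and a model is \emph{maximal} if it has no
proper extension. Except in Remark~\ref{general}, vocabularies are countable.

\begin{Def}
Let $\mu$ be an infinite cardinal. An AEC satisfies JEP$(\mu)$ if any two
models of size $\mu$ embed in a common model. JEP$(\le\mu)$ and JEP$(<\mu)$ say
the same of any two infinite models of size at most $\mu$, respectively less
than $\mu$. The class satisfies AP$(\mu)$ if, whenever $M_1$ and $M_2$ extend
$M$ and all three have size $\mu$, there are embeddings of $M_1$ and $M_2$ into
a common model that agree on $M$.
\end{Def}

\begin{Lem}\label{zorn}
If all models of an AEC have size at most an infinite cardinal $\lambda$, then
every model has a maximal extension.
\end{Lem}

\begin{proof}
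Otherwise there is a strictly increasing continuous chain of length
$\lambda^+$, and its union is too large.
\end{proof}

\begin{Def}[\cite{BKS}]
Let $\bK$ be an AEC in the vocabulary $\tau$. For $\sigma\subseteq\tau$, let
$\bK_\sigma$ consist of the models in which every symbol outside $\sigma$ is
empty. Call $\bK$ \emph{hybrid} if it is the union of two
non-empty\footnote{Non-emptiness is left implicit in \cite{BKS}. Without it
every class would be hybrid, since $\bK=\bK_\tau$.} classes $\bK_{\sigma_1}$
and $\bK_{\sigma_2}$, where $\sigma_1\cup\sigma_2=\tau$ and $\sigma_1,\sigma_2$
are not both $\tau$. Otherwise call $\bK$ \emph{pure}.
\end{Def}

In particular, a class is pure if no symbol is empty in any of its models. This
can always be arranged.

\begin{obs}\label{pure}
Given a structure $M$, form $M^c$ by adding one point, named by a new constant
$c$. Among the tuples containing $c$, let each relation hold only of
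$(c,\dots,c)$, and let each function send all such tuples to $c$. No symbol is
empty in $M^c$, and the embeddings $M^c\to N^c$ are just the embeddings
$M\to N$ extended by $c\mapsto c$. Replacing each member $M$ of an AEC by $M^c$
therefore makes the class pure, and does not affect infinite sizes, JEP, AP or
maximality. An $\lomegaone$-axiomatization is carried along by relativizing it
to $x\ne c$. A universal one (Definition~\ref{univ}) stays universal if we also
admit the one-point structure $\{c\}$, which embeds in every other model.
\end{obs}

So we may ignore purity during the constructions.

\section{Bounding the size of a set}\label{bound}

\begin{Def}
An infinite cardinal $\lambda$ is \emph{characterizable} if some
$\lomegaone$-sentence has models of all infinite sizes up to and including
$\lambda$, and none of size $\lambda^+$. Such a sentence \emph{characterizes}
$\lambda$.
\end{Def}

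\begin{Def}\label{univ}
A sentence is \emph{universal} if it is a countable conjunction of sentences
$\forall\bar z\,\chi(\bar z)$, where $\chi$ is a quantifier-free formula of
$\lomegaone$.
\end{Def}

The models of a universal sentence are closed under substructures and unions of
chains. Under the substructure relation they therefore form an AEC with
L\"owenheim--Skolem number $\aleph_0$.

\begin{Lem}\label{skolem}
For each characterizable $\lambda$ there is a universal sentence $\theta$ such
that
\begin{enumerate}[(a)]
\item a non-empty set is the universe of a model of $\theta$ if and only if its
size is at most $\lambda$;
\item $\theta$ has a maximal model of size $\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\phi$ be the disjunction of a sentence characterizing $\lambda$ and a
sentence saying that the universe is finite. By the downward
L\"owenheim--Skolem theorem, (a) holds for $\phi$. Write $\phi$ using only
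$\neg$, $\bigwedge$ and $\exists$. Add a relation symbol $T_\chi$ for each of
its countably many subformulas $\chi$, and a function symbol
$f_{\exists y\chi}$ for each existential one; nullary symbols are allowed. Let
$\theta$ be the conjunction of $T_\phi$ and the universal closures of
\begin{gather*}
T_\chi\leftrightarrow\chi\quad(\chi\text{ atomic}),\qquad
T_{\neg\chi}\leftrightarrow\neg T_\chi,\qquad
T_{\bigwedge_n\chi_n}\leftrightarrow\textstyle\bigwedge_n T_{\chi_n},\\
T_\chi(\bar z,y)\to T_{\exists y\chi}(\bar z),\qquad
T_{\exists y\chi}(\bar z)\to T_\chi(\bar z,f_{\exists y\chi}(\bar z)).
\end{gather*}
By induction, $\theta$ makes each $T_\chi$ equivalent to $\chi$, so $\theta$
implies $\phi$. Conversely, a model of $\phi$ expands to a model of $\theta$ by
choosing witnesses. This proves (a), and (b) follows from Lemma~\ref{zorn}.
\end{proof}

\section{Maximal models in prescribed cardinalities}\label{construction}

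Fix $\alpha<\omega_1$ and a strictly increasing sequence
$\langle\lambda_i:i\le\alpha\rangle$ of characterizable cardinals. Let
$\theta_i$ be the sentence that Lemma~\ref{skolem} gives for $\lambda_i$, and
let $\tau_i$ be its vocabulary.

\subsection{The Sentence}

\begin{Def}
A \emph{frame} is a structure $(X,\le,R,P_i)_{i\le\alpha}$ in which
\begin{itemize}
\item $\le$ is a partial order whose comparability relation is transitive, so
that $X$ splits into mutually incomparable chains, called \emph{components};
\item each $P_i$ is a union of components;
\item $R$ is the graph of a partial function from $X$ to $X$.
\end{itemize}
We write $[x]$ for the component of $x$ and $x\dn$ for $\{z:z\le x\}$. If
$P_i(x)$ holds, we call $i$ a \emph{label} of $x$; a point need not have a
label. A frame is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $|x\dn|\le\lambda_i$ whenever $P_i(x)$;
\item $|[x]|\le\lambda_0$ whenever some $y$ is incomparable with $x$.
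\end{enumerate}
\end{Def}

The relation $R$ serves only to defeat amalgamation and to count models.

To enforce admissibility we add symbols to the vocabulary of frames. For each
$i\le\alpha$ and $s\in\tau_i$, add a copy $s^i$ of $s$ with one extra argument.
For each $s\in\tau_0$, add a further copy $s^*$ with two extra arguments. In a
structure $M$ for this vocabulary, fixing the extra arguments produces a
$\tau_i$-structure $M_{i,x}$, with symbols $s^i(x,\cdot)$, and a
$\tau_0$-structure $M^*_{x,y}$, with symbols $s^*(x,y,\cdot)$. Both have the
same universe as $M$.

\begin{Def}\label{psi}
The sentence $\psi$ says that $(M,\le,R,P_i)_{i\le\alpha}$ is a frame and that
\begin{enumerate}[({C}1)]
\item if $P_i(x)$, then $x\dn$ is the universe of a substructure of $M_{i,x}$
satisfying $\theta_i$;
\item if $x$ and $y$ are incomparable, then $[x]$ is the universe of a
substructure of $M^*_{x,y}$ satisfying $\theta_0$.
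\end{enumerate}
We call these substructures \emph{certificates}, with \emph{parameters} $x$ and
$(x,y)$ respectively.
\end{Def}

The sentence $\psi$ is universal. This is clear for the frame axioms. For (C1),
take the sentences
\[
\forall x\bar z\,\bigl(P_i(x)\wedge\bar z\subseteq x\dn\to f^i(x,\bar z)\le x\bigr),
\qquad
\forall x\bar z\,\bigl(P_i(x)\wedge\bar z\subseteq x\dn\to\chi^x(\bar z)\bigr).
\]
Here $f$ ranges over the function symbols of $\tau_i$, the sentence
$\forall\bar z\,\chi$ ranges over the conjuncts of $\theta_i$, and $\chi^x$ is
$\chi$ with each symbol $s$ replaced by $s^i(x,\cdot)$. Condition (C2) is
written in the same way, since membership in $[x]$ is quantifier-free.

By Lemma~\ref{skolem}(a), the frame of any model of $\psi$ is admissible. The
next lemma is a converse, and it supplies every model that we shall need.

\begin{Lem}\label{fill}
Let $F$ be an admissible frame, and let $\mathcal M$ be a family, possibly
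empty, of pairwise disjoint models of $\psi$ whose frames are substructures of
$F$. Suppose that each $M\in\mathcal M$ is either a union of components of $F$
or an initial segment of one component. Then $F$ expands to a model of $\psi$
extending every $M\in\mathcal M$. The certificates whose parameters do not lie
in a single member of $\mathcal M$ can be chosen at will.
\end{Lem}

\begin{proof}
On tuples from a single $M\in\mathcal M$, interpret the added symbols as in
$M$. For $x\in M$, the set $x\dn$ is the same in $M$ as in $F$. If $M$ contains
incomparable points $x,y$, then $M$ is a union of components, so $[x]$ is also
the same in $M$ as in $F$. Thus the certificates of $M$ remain certificates.

For each other instance of (C1) or (C2), admissibility and
Lemma~\ref{skolem}(a) provide a model of the required sentence on the required
set. Choose any such model, and use it to interpret the symbols at those
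parameters. These choices cannot conflict. Different certificates use different
symbols or different parameters, and a new certificate involves no tuple from a
single $M\in\mathcal M$. Assign all remaining values arbitrarily.
\end{proof}

\subsection{Joint Embedding and Amalgamation}

\begin{Lem}\label{jep}
The sentence $\psi$ has models of every infinite size. Its models satisfy
JEP$(\le\lambda_0)$, fail JEP$(\mu)$ for every $\mu>\lambda_0$, and fail
AP$(\mu)$ for every infinite $\mu$.
\end{Lem}

\begin{proof}
Given two models of size at most $\lambda_0$, the disjoint union of their
frames is admissible. Lemma~\ref{fill} expands it to a common extension.

Now let $\mu$ be infinite. A chain of size $\mu$ and an antichain of size
$\mu$, each with no labels and with $R$ empty, are admissible frames. Expand
them to models $L$ and $A$. A common extension of $L$ and $A$ has at least two
components, one of them of size at least $\mu$. By (A2) there is no such
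extension when $\mu>\lambda_0$.

Finally fix $a\in A$. For $k=1,2$, add to the frame of $A$ a one-point
component $\{b_k\}$ with $R(a,b_k)$. Give $b_1$ the label $0$ and $b_2$ no
label. Lemma~\ref{fill} turns these frames into extensions $A_1,A_2$ of $A$.
Since $R$ is a partial function, an amalgam over $A$ would identify $b_1$ with
$b_2$, but $P_0$ separates them.
\end{proof}

\subsection{Where the Maximal Models Lie}

\begin{Lem}\label{where}
Every maximal model of $\psi$ has size $\lambda_i^+$ for some $i\le\alpha$.
\end{Lem}

\begin{proof}
Let $M$ be maximal. If all its components had size at most $\lambda_0$, we
could add a one-point component and apply Lemma~\ref{fill}. So some component
is larger, and by (A2) $M$ is a single chain.

Add a new greatest point to the frame of $M$, with the same labels as the old
points. By Lemma~\ref{fill} and maximality, the resulting frame is not
admissible. The only possible violation is (A1) at the new point. Hence
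$|M|>\lambda_i$ for some label $i$ of the chain $M$.

Choose $Y\subseteq M$ of size $\lambda_i^+$. By (A1), $Y$ has no upper bound in
$M$. So $M=\bigcup_{y\in Y}y\dn$, which has size $\lambda_i^+$.
\end{proof}

\begin{Lem}\label{many}
For each $i\le\alpha$ there are exactly $2^{\lambda_i^+}$ isomorphism types of
maximal models of $\psi$ of size $\lambda_i^+$.
\end{Lem}

\begin{proof}
For $S\subseteq\lambda_i^+$, consider the frame consisting of the ordinal
$\lambda_i^+$ with its usual order, the single label $i$, and
$R=\{(\xi,\xi):\xi\in S\}$. It is admissible. Expand it by Lemma~\ref{fill} to
a model $M_S$. For $\lambda_i\le\xi<\lambda_i^+$, take the certificate on
$\xi\dn$ to be a maximal model of $\theta_i$, as Lemma~\ref{skolem}(b) permits.

Let $N\models\psi$ extend $M_S$, and let $z\in N$. Since
$\lambda_i^+>\lambda_0$, (A2) shows that $N$ is a single chain, so $z$ has the
label $i$. By (A1), $z$ has at most $\lambda_i$ predecessors, so $z\le\xi$ for
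some ordinal $\xi$ with $\lambda_i\le\xi<\lambda_i^+$. The $\theta_i$-certificate
of $N$ with parameter $\xi$ contains $z$, and it extends the corresponding
certificate of $M_S$. The latter is maximal, so the two are equal and
$z\in M_S$. Thus $M_S$ is maximal.

A well-order has no non-trivial automorphism, so $M_S\cong M_{S'}$ implies
$S=S'$. This gives $2^{\lambda_i^+}$ isomorphism types, and a countable
vocabulary allows no more.
\end{proof}

\subsection{The Main Theorem}

\begin{Thm}\label{main}
Let $\alpha<\omega_1$, and let $\langle\lambda_i:i\le\alpha\rangle$ be a
strictly increasing sequence of characterizable cardinals. There is a universal
$\lomegaone$-sentence whose models, under substructure, form a pure AEC with
L\"owenheim--Skolem number $\aleph_0$ and the following properties.
\begin{enumerate}
\item JEP$(\le\lambda_0)$ holds, and JEP$(\mu)$ fails for every
$\mu>\lambda_0$.
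\item AP$(\mu)$ fails for every infinite $\mu$.
\item For each $i\le\alpha$ there are $2^{\lambda_i^+}$ non-isomorphic maximal
models of size $\lambda_i^+$, and every maximal model has one of these sizes.
\item There are models of every infinite size.
\end{enumerate}
\end{Thm}

\begin{proof}
The sentence $\psi$ has properties (1)--(4) by Lemmas~\ref{jep}, \ref{where}
and~\ref{many}. Apply Observation~\ref{pure}.
\end{proof}

For countable $\beta$, the cardinals $\beth_\beta$ and $\aleph_\beta$ are
characterizable; see \cite{Morley} and \cite{Hjorth}. The applications in
\cite[Corollary~3.5.6]{BKS} now follow with no need to examine joint embedding
in the characterizing sentences.

\begin{Cor}
Theorem~\ref{main} applies to every strictly increasing sequence
$\langle\lambda_i:i\le\alpha\rangle$, $\alpha<\omega_1$, drawn from
$\{\aleph_\beta,\beth_\beta:\beta<\omega_1\}$. In particular, for pure AEC with
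L\"owenheim--Skolem number $\aleph_0$, neither the Hanf number for JEP nor the
Hanf number for maximality lies below $\beth_{\omega_1}$.
\end{Cor}

\begin{Rem}\label{general}
Theorem~3.5.2 of \cite{BKS} also allows any ordinal $\alpha$, and arbitrary
AECs $\bK_i$ whose largest models have size $\lambda_i\ge LS(\bK_i)$, at the
price of $\lomegaone$-definability. Our proof covers this case too. By Shelah's
presentation theorem \cite[Theorem~4.15]{Baldwin}, $\bK_i$ is the class of
reducts of the models of a first order theory that omit a set of types, in a
vocabulary of size $LS(\bK_i)$. After Skolemization, these models are defined
by a universal sentence of $L_{\infty,\omega}$. To cover the sizes below
$LS(\bK_i)$, add the structures in which each point is named by its own unary
predicate from a list of $LS(\bK_i)$ many, and mark these structures by a
nullary symbol. The resulting sentence satisfies (a) and (b) of
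Lemma~\ref{skolem}, and can serve as $\theta_i$. The construction then gives a
pure AEC with properties (1)--(4) and L\"owenheim--Skolem number at most
$|\alpha|+\sup_i LS(\bK_i)$. The count in (3) is a lower bound in this setting.
\end{Rem}

\subsection{Joint Embedding at $\lambda_0$}

The theorem of \cite{BKS} asserts JEP$(<\lambda_0)$ together with the failure
of JEP in larger cardinals. This can be read in two ways at $\lambda_0$: joint
embedding holds there in \cite[Corollary~3.5.6(2)]{BKS}, and is stated to fail
there in \cite[Lemma~3.5.1]{BKS}. Theorem~\ref{main} gives the first behavior.
For completeness we also obtain the second. This is the only place where we use
the joint embedding hypothesis of \cite{BKS}.

\begin{Prop}\label{boundary}
In Theorem~\ref{main}, suppose that $\lambda_0$ is characterized by a sentence
whose models form an AEC $(\bK_0,\prec_0)$ with JEP$(<\lambda_0)$. Then the
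models of some $\lomegaone$-sentence form a pure AEC, with L\"owenheim--Skolem
number at most $LS(\bK_0)$, that satisfies (2)--(4) and JEP$(<\lambda_0)$ and
fails JEP$(\mu)$ for every $\mu\ge\lambda_0$.
\end{Prop}

\begin{proof}
Discard the finite members of $\bK_0$. We first find an $\lomegaone$-definable
AEC $\bH$, consisting of infinite structures of size at most $\lambda_0$, that
has a countable member, satisfies JEP$(<\lambda_0)$, and has two non-isomorphic
maximal members. If $\bK_0$ has a maximal member of size less than $\lambda_0$,
take $\bH=\bK_0$; Lemma~\ref{zorn} gives a second one of size $\lambda_0$.

Otherwise, by the same lemma, every member of $\bK_0$ extends to a maximal
member of size $\lambda_0$. Let $\bH$ consist of the two-sorted structures
$(C,D,Q,g)$ in which $C\in\bK_0$, $Q\subseteq D$, and $g:D\times D\to C$ is
injective in its second argument. Order them by substructure, with $\prec_0$ on
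the sort $C$. This is an AEC, and $|D|\le|C|\le\lambda_0$. Given two members of
size less than $\lambda_0$, embed their first sorts in one $C$ of size
$\lambda_0$, and let $D$ be the disjoint union of their second sorts. Each
given map $g(d,\cdot)$ misses $\lambda_0$ points of $C$, so it extends
injectively to $D$. This proves JEP$(<\lambda_0)$. If $C$ is maximal,
$|D|=|C|$, and each $g(d,\cdot)$ is a bijection, then neither sort can grow.
The choices $Q=\emptyset$ and $Q=D$ give two non-isomorphic maximal members.

Now take the class of disjoint pairs $(M,H)$, where $M$ is an infinite model of
$\psi$ and $H\in\bH$, ordered coordinatewise. It is an $\lomegaone$-definable
AEC with L\"owenheim--Skolem number at most $LS(\bK_0)$, and it inherits
JEP$(<\lambda_0)$. For $\mu\ge\lambda_0$, pair a model $M$ of size $\mu$ with
each of two non-isomorphic maximal members of $\bH$. These two pairs have no
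common extension. Fixing a countable $H$ transfers (2) and (4) from $\psi$. A
pair is maximal exactly when both coordinates are, and then
$|M|>\lambda_0\ge|H|$, so (3) transfers as well. Finish with
Observation~\ref{pure}.
\end{proof}

\begin{question}
Does the conclusion of Proposition~\ref{boundary} hold, with
L\"owenheim--Skolem number $\aleph_0$, for every characterizable $\lambda_0$?
\end{question}

\end{document}
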